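\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathcal G}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
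\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Invariant Random Marked Groups]{Invariant Random Marked Groups:\\ Intermediate Growth and Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\Out(F_n)$ acts on the compact space $\G_n$ of $n$-generated marked groups by changing the marking. Answering a question of Grigorchuk, Osin constructed non-atomic ergodic invariant probability measures for this action. He asked whether such a measure can be concentrated on groups of intermediate growth, or on solvable groups.

We show that both are possible. We construct continuum many minimal uniquely ergodic Cantor sets in $\G_2$ in which almost every group has intermediate growth. For every $n\ge2$ we obtain a measure concentrated on solvable groups of derived length three, the least possible length. Intermediate growth in ranks $n\ge3$ is left open.

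We also construct, for every $n\ge2$, non-atomic ergodic measures on solvable groups that are invariant under the whole isomorphism relation on $\G_n$. For $n=2$, the isomorphism-invariant measures on a minimal closed union of isomorphism classes can form any nonempty metrizable Choquet simplex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The space of marked groups was introduced by Grigorchuk in his work on groups of intermediate growth~\cite{Gri84}. An \emph{$n$-generated marked group} is a group with an ordered generating $n$-tuple, or equivalently a normal subgroup of the free group $F_n$. These objects form a compact totally disconnected space $\G_n$, on which $\Out(F_n)$ acts by changing the tuple. An invariant probability measure is a model of a random group whose law does not depend on the choice of a free basis. See~\cite{Ghy04,Gri05} for discussions of random groups from this point of view, and~\cite{BGK17} for $\Aut(F_n)$-invariant random subgroups that are not required to be normal.

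Characteristic subgroups of $F_n$ give invariant point masses. Grigorchuk asked whether $\G_n$ carries an ergodic invariant probability measure without atoms. Osin~\cite{Osi22} proved that it does, for every $n\ge2$, by embedding the full shift over $\Out(F_n)$ into $\G_n$. His construction uses acylindrical hyperbolicity of $\Aut(F_n)$ and Dehn filling. At the end of that paper he asked whether non-atomic ergodic invariant measures can be concentrated on other natural classes, and he named two: solvable groups and groups of intermediate growth. He also recorded a suggestion of Grigorchuk and Kropholler that derived length three might be possible.

We begin with intermediate growth.

\begin{mainthm}[Intermediate growth]\label{main:growth}
There are continuum many pairwise disjoint $\Out(F_2)$-invariant Cantor sets $X\subseteq\G_2$ with the following properties:
\begin{enumerate}[(a)]
\item The action on $X$ is minimal and has exactly one invariant probability measure $\mu_X$. This measure is ergodic and non-atomic.
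\item Every group in $X$ is residually finite, and none has polynomial growth.
\item $\mu_X$-almost every group has intermediate growth.
\end{enumerate}
\end{mainthm}

The proof of Theorem~\ref{main:growth} is completed in Section~\ref{sec:growth}.

Random groups of intermediate growth were studied by Benli--Grigorchuk--Vorobets~\cite{BGV14}. Their measures are invariant under the shift of the sequence defining a Grigorchuk group, which is a different requirement from invariance under change of marking. The closest predecessor of our construction is Nekrashevych's Cantor set of $3$-generated groups acting on the binary tree~\cite{Nek07}. It contains the iterated monodromy group of $z^2+i$, which has intermediate growth by Bux--P\'erez~\cite{BP06}, and also a group of exponential growth~\cite{Nek10}. We use a ternary variant of this family. The idea that twisting the generators moves the defining sequence by a tree automorphism is due to Nekrashevych and Bartholdi--Nekrashevych~\cite{Nek07,BN06}. The growth estimate uses Grigorchuk's contraction method, with a count of the non-contracting words as in~\cite{FG85,BP06}. In the ternary family the three generators play symmetric roles and this count is elementary.

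For solvable groups we can treat every rank, and we confirm the suggestion of Grigorchuk and Kropholler.

\begin{mainthm}[Derived length three]\label{main:three}
For every $n\ge2$ there is a non-atomic ergodic $\Out(F_n)$-invariant probability measure on $\G_n$ concentrated on center-by-metabelian groups.
\end{mainthm}

We prove Theorem~\ref{main:three} in Section~\ref{sec:central}. The derived length cannot be lowered, because there are only countably many finitely generated metabelian groups~\cite{Hal54}.

A group may have generating tuples that are not related by Nielsen moves and automorphisms. It is therefore more demanding to ask that a measure be invariant under the whole isomorphism relation on $\G_n$; see Definition~\ref{def:iso}. This requires control of all generating $n$-tuples of the groups involved, which is the content of part~(a) below.

\begin{mainthm}[Isomorphism-invariant measures]\label{main:shift}
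Let $n\ge2$ and $\Lambda=\GL_n(\Z)$. There is an $\Out(F_n)$-equivariant topological embedding
\[
 \Phi:\{0,1\}^{\Lambda}\longrightarrow\G_n
\]
whose image consists of nilpotent-by-abelian groups, such that:
\begin{enumerate}[(a)]
\item Every point of $\G_n$ isomorphic to a point of the image belongs to the image.
\item $\Phi(y)$ and $\Phi(y')$ are isomorphic if and only if $y$ and $y'$ lie in the same $\Lambda$-orbit.
\end{enumerate}
Consequently $\G_n$ carries continuum many non-atomic, $\Out(F_n)$-ergodic, isomorphism-invariant probability measures concentrated on solvable groups.
\end{mainthm}

\begin{maincor}[Universality]\label{main:choquet}
For every nonempty metrizable Choquet simplex $\mathcal K$ there is a Cantor set $Z\subseteq\G_2$ of solvable groups such that $Z$ is a union of isomorphism classes, each of these classes is dense in $Z$, and the set of isomorphism-invariant probability measures on $Z$ is affinely homeomorphic to $\mathcal K$.
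\end{maincor}

Both statements are established in Section~\ref{sec:shift}. The groups in Theorems~\ref{main:three} and~\ref{main:shift} are central extensions of relatively free groups. Producing uncountably many solvable groups by varying a central quotient goes back to Hall~\cite{Hal54}. The additional ingredient here is a determinant that makes all automorphisms of the relatively free group act through $\GL_n(\Z)$.

\begin{rem}[What remains open]
We do not decide whether Theorem~\ref{main:growth} has an analogue for $n\ge3$. Our proof depends on Lemma~\ref{lem:extend}, which is special to rank two.
\end{rem}

Section~\ref{sec:prelim} contains background. Sections~\ref{sec:tree} and~\ref{sec:growth} deal with intermediate growth. Sections~\ref{sec:central} and~\ref{sec:shift} deal with solvable groups and can be read independently of the preceding two.

\section{Preliminaries}\label{sec:prelim}

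\subsection{Marked groups and invariant measures}

\begin{conv}[Marked groups]
We identify $\G_n$ with the closed subset of $\{0,1\}^{F_n}$ consisting of normal subgroups. Group-theoretic properties of a point $N$, including its isomorphism type, refer to $F_n/N$.
\end{conv}

\begin{defn}[Isomorphism invariance]\label{def:iso}
A subset of $\G_n$ is \emph{saturated} if it is a union of isomorphism classes. A Borel measure $\mu$ is \emph{isomorphism-invariant} if $\mu(f(U))=\mu(U)$ whenever $U$ is Borel and $f:U\to\G_n$ is a Borel injection taking each point to an isomorphic point.
\end{defn}

This is the usual notion of invariance for a countable Borel equivalence relation~\cite{KM04}, and it implies $\Out(F_n)$-invariance.

\begin{lem}\label{lem:orbit}
Let $Z\subseteq\G_n$ be closed and saturated, and suppose that its isomorphism classes are the orbits of a countable group of homeomorphisms of $Z$. A measure concentrated on $Z$ is isomorphism-invariant if and only if it is invariant under this group.
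\end{lem}

\begin{proof}
Necessity is clear. For $f$ as in Definition~\ref{def:iso}, saturation gives $f(U)\cap Z=f(U\cap Z)$. The set $U\cap Z$ splits into countably many Borel pieces on each of which $f$ agrees with a group element. This gives sufficiency.
\end{proof}

\subsection{Growth}

The \emph{growth rate} of a group with a finite generating set is $\lim_r v(r)^{1/r}$, where $v(r)$ is the size of the ball of radius $r$. For an infinite group, spheres give the same limit. The growth is \emph{intermediate} if this rate is $1$ and $v$ has no polynomial upper bound. Both conditions are unchanged on passing to a subgroup of finite index.

\begin{lem}\label{lem:minimal}
Let $X\subseteq\G_n$ be an infinite closed invariant set on which $\Out(F_n)$ acts minimally. Then $X$ is a Cantor set, its invariant probability measures are non-atomic, and no group in $X$ has polynomial growth.
\end{lem}

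\begin{proof}
If one point were isolated, all points would be, and $X$ would be finite. An atom would have a finite orbit, which again would make $X$ finite.

Suppose that $N\in X$ has polynomial growth. By Gromov's theorem~\cite{Gro81}, $F_n/N$ is virtually nilpotent. It is therefore finitely presented and has countably many subgroups. The normal subgroups containing $N$ then form a countable neighborhood of $N$, which is impossible for a point of a Cantor set.
\end{proof}

\subsection{The free product of three involutions}

\begin{conv}[Rank two notation]\label{conv:W}
Until the end of Section~\ref{sec:growth}, put
\[
 S=\{a,b,c\},\qquad W=\langle a,b,c\mid a^2=b^2=c^2=1\rangle .
\]
A word over $S$ is \emph{reduced} if adjacent letters are distinct. We identify $F_2$ with the subgroup of elements of even length, freely generated by $x_1=ca$ and $x_2=cb$.

For $x\in S$, let $\sigma_x$ be an automorphism of $W$ that conjugates one of the other two letters by $x$ and fixes the remaining letters. The two choices are involutions and differ by an inner automorphism, so they act identically on normal subgroups. Let $\Gamma$ be the group generated by all these automorphisms.
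\end{conv}

\begin{lem}\label{lem:extend}
The group $\langle\Gamma,\Sym(S)\rangle\le\Aut(W)$ preserves $F_2$, and restriction maps it onto $\Aut(F_2)$.
\end{lem}

\begin{proof}
The generators preserve the parity of length. Exchanging $a$ and $b$ exchanges $x_1$ and $x_2$. The map $a\mapsto cac$ inverts $x_1$ and fixes $x_2$. Exchanging $a$ and $c$ sends $(x_1,x_2)$ to $(x_1^{-1},x_1^{-1}x_2)$. These three maps generate $\Aut(F_2)$ by Nielsen's theorem.
\end{proof}

\section{Encoding ternary sequences by groups acting on a tree}\label{sec:tree}

\subsection{The recursion}

We use $S$ both as an alphabet and as a set of three vertices. Fix $(z,p)\in S\times S$. Call the letter $z$ \emph{inactive} and the other two letters \emph{active}. Each letter $x$ acts on the vertices, on the right, and has a \emph{marked vertex} $m_x$:
\begin{enumerate}[(1)]
\item an active letter $x$ fixes the vertex $x$ and exchanges the other two, and $m_x=x$;
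\item the inactive letter $z$ fixes all vertices, and $m_z=p$.
\end{enumerate}
In both cases $x$ fixes $m_x$.

For a word $w=y_1\cdots y_r$ and a vertex $o$, the \emph{section} $w|_o$ is obtained by keeping exactly those letters $y_i$ for which $o\cdot y_1\cdots y_{i-1}=m_{y_i}$. In other words, a token starts at $o$, is moved by the letters of $w$, and records a letter whenever it stands on the marked vertex of that letter. Each letter is recorded by exactly one of the three tokens. Thus
\begin{equation}\label{eq:sections}
 \sum_{o\in S}\bigl|w|_o\bigr|=|w|,\qquad (ww')|_o=w|_o\;w'|_{o\cdot w}.
\end{equation}
The sections of $xx$ are $xx$ and two empty words. The vertex permutation and the sections therefore define a homomorphism
\[
 \psi_{z,p}:W\longrightarrow W^S\rtimes\Sym(S).
\]
For $N\lhd W$ put $\Psi_{z,p}(N)=\psi_{z,p}^{-1}(N^S)$.

\begin{defn}[The groups]
A \emph{schedule} is a sequence $\bz=(z_k)_{k\ge0}$ in $S$ such that $\{z_k,z_{k+1},z_{k+2}\}=S$ for infinitely many $k$. Given a schedule and any $\bp=(p_k)_{k\ge0}\in S^{\N}$, let $W$ act on the rooted tree $S^*$ by
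\[
 (o_0o_1\cdots o_j)\cdot w=(o_0\cdot w)\bigl((o_1\cdots o_j)\cdot w|_{o_0}\bigr).
\]
Here $o_0\cdot w$ and $w|_{o_0}$ are computed from $(z_0,p_0)$, and the action on $o_1\cdots o_j$ is defined from the shifted sequences. Denote the kernel by $N_{\bz,\bp}$.
\end{defn}

Iterating the section operation gives $3^k$ \emph{sections of level $k$}. For words, their lengths add up to the original length.

\begin{lem}\label{lem:continuous}
For every schedule $\bz$,
\begin{equation}\label{eq:union}
 N_{\bz,\bp}=\bigcup_{k\ge1}\Psi_{z_0,p_0}\cdots\Psi_{z_{k-1},p_{k-1}}(\{1\})\le F_2,
\end{equation}
and the map $S^{\N}\to\G_2$, $\bp\mapsto N_{\bz,\bp}$, is continuous.
\end{lem}

\begin{proof}
Let $w$ be a reduced word beginning with two letters $xy$. At each step either all its sections are shorter than $w$, or one is $w$ and the others are empty. The second alternative fails if $x$ and $y$ are both active: the token recording the initial $x$ stays at $m_x\ne m_y$ and misses the next letter. Every letter occurs infinitely often in $\bz$. By induction on length, for each $g\in W$ there is a $k$, independent of $\bp$, such that all level-$k$ sections of $g$ have length at most one in $W$.

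For any schedule a single letter acts nontrivially on the tree, since it is its own section at its marked vertex and is eventually active. Hence $g\in N_{\bz,\bp}$ if and only if $g$ fixes level $k$ and all its level-$k$ sections are trivial in $W$. This condition depends only on $p_0,\dots,p_{k-1}$. By~\eqref{eq:sections} it forces $g$ to have even length.
\end{proof}

\subsection{Change of marking}

For $x\in S$ define $s_x:S^{\N}\to S^{\N}$ as follows. Find the least $k$ with $x\notin\{z_k,p_k\}$, and replace $p_k$ by the letter different from both $x$ and $p_k$. If there is no such $k$, leave $\bp$ unchanged. The map $s_x$ is an involution and permutes the cylinders of each length.

\begin{lem}[Twisting changes the parameter]\label{lem:twist}
For all $x\in S$ and $\bp\in S^{\N}$,
\[
 \sigma_x(N_{\bz,\bp})=N_{\bz,s_x\bp}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:union} it suffices to prove, for $N\lhd W$, that
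\begin{equation}\label{eq:onestep}
 \sigma_x\Psi_{z,p}(N)=
 \begin{cases}
 \Psi_{z,\,p\cdot x}(N),&x\notin\{z,p\},\\
 \Psi_{z,p}(\sigma_xN),&x\in\{z,p\}.
 \end{cases}
\end{equation}
Write $\widetilde\sigma_x$ for the coordinatewise action of $\sigma_x$ on $W^S\rtimes\Sym(S)$.

Suppose that $x$ is active, and choose $\sigma_x:z\mapsto xzx$. The word $xzx$ fixes all vertices. If $p\ne x$, its only nontrivial section in $W$ is $z$, at the vertex $p\cdot x$. Then $\psi_{z,p}\sigma_x=\psi_{z,p\cdot x}$. If $p=x$, its only nontrivial section is $xzx$, at $x$. Then $\psi_{z,p}\sigma_x=\widetilde\sigma_x\psi_{z,p}$.

Now let $x=z$, and call the active letters $u,v$. By symmetry we may assume $p\in\{u,z\}$. Choose $\sigma_z:u\mapsto zuz$. If $p=u$, the only nontrivial section of $zuz$ is $zuz$, at $u$, and again $\psi_{z,p}\sigma_z=\widetilde\sigma_z\psi_{z,p}$.

If $p=z$, the sections of $zuz$ at the vertices $(u,z,v)$ are $(u,z,z)$. Let $h\in W^S$ have coordinates $(z,z,1)$ at these vertices. Conjugation by $h$ replaces a section $g|_o$ by $h_o\,g|_o\,h_{o\cdot g}^{-1}$. It turns the sections of $zuz$ into $(zuz,1,1)$, and it fixes $\psi_{z,z}(v)$ and $\psi_{z,z}(z)$. Thus $\psi_{z,z}\sigma_z$ is conjugate to $\widetilde\sigma_z\psi_{z,z}$.

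Taking preimages of the normal subgroup $N^S$ gives~\eqref{eq:onestep} in each case.
\end{proof}

\begin{lem}\label{lem:transitive}
The group $\langle s_a,s_b,s_c\rangle$ is transitive on the cylinders of each length.
\end{lem}

\begin{proof}
Write $S=\{z_0,u,v\}$. On the coordinate $p_0$, the maps $s_u$ and $s_v$ act as two different transpositions, hence transitively. On the cylinder $p_0=z_0$, the maps
\[
 s_{z_0},\qquad s_vs_us_v,\qquad s_us_vs_u
\]
fix $p_0$ and act on the tail as the maps $s_{z_0},s_u,s_v$ of the shifted schedule. Induct on the length.
\end{proof}

\subsection{The resulting subsystem of \texorpdfstring{$\G_2$}{G2}}

Put
\[
 Y_\bz=\{N_{\bz,\bp}:\bp\in S^{\N}\},\qquad
 X_\bz=\bigcup_{\tau\in\Sym(S)}Y_{\tau\bz}.
\]
Let $\nu_\bz$ be the image on $Y_\bz$ of the uniform product measure on $S^{\N}$. By symmetry, $\tau Y_\bz=Y_{\tau\bz}$ and $\tau_*\nu_\bz=\nu_{\tau\bz}$.

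\begin{lem}\label{lem:orders}
The set $Y_\bz$ is infinite, and the measure $\nu_\bz$ determines $\bz$.
\end{lem}

\begin{proof}
Let $N\lhd W$ with $N\le F_2$. Let $d$ and $d'$ be the orders of $ab$ modulo $N$ and modulo $\Psi_{z,p}(N)$. There are three cases.
\begin{enumerate}[(1)]
\item If $z=c$, then $ab$ is a $3$-cycle on the vertices, and each section of $(ab)^3$ is $ab$ or $ba$. So $d'=3d$.
\item If $\{z,p\}=\{a,b\}$, then $ab$ is a transposition. Its only nonempty section is $ab$, at the fixed vertex. So $d'=\operatorname{lcm}(2,d)$.
\item Otherwise $ab$ is a transposition, and $(ab)^2$ has one trivial section and two sections equal to $z$. So $d'=4$.
\end{enumerate}
If $k$ is the first index at which $(z_k,p_k)$ is in case~(3), the order of $ab$ modulo $N_{\bz,\bp}$ is therefore $4\cdot3^j$, where $j=\#\{i<k:z_i=c\}$. Such a $k$ exists almost surely, and $j$ takes infinitely many values as $\bp$ varies. Hence $Y_\bz$ is infinite.

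For $j\ge1$, the order is divisible by $3^j$ with probability $3^{-m}$, where $m$ counts the entries different from $c$ that precede the $j$th occurrence of $c$ in $\bz$. So $\nu_\bz$ determines the positions of $c$. The same holds for $a$ and $b$.
\end{proof}

\begin{prop}\label{prop:UE}
The set $X_\bz$ is infinite, closed and $\Out(F_2)$-invariant. The action on it is minimal, and its only invariant probability measure is
\[
 \mu_\bz=\frac16\sum_{\tau\in\Sym(S)}\nu_{\tau\bz}.
\]
The sets $X_\bz$ and $X_{\bz'}$ are disjoint unless $\bz'\in\Sym(S)\bz$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:continuous}--\ref{lem:transitive}, $Y_\bz$ is compact, and $\Gamma$ acts on it minimally and preserves $\nu_\bz$. Let $U\subseteq Y_\bz$ be clopen. Its preimage in $S^{\N}$ is a union of cylinders of some length $k$. Average the indicator of this preimage over the finite transitive permutation group induced by $\langle s_a,s_b,s_c\rangle$ on those cylinders. The result is the constant $\nu_\bz(U)$. By Lemma~\ref{lem:twist}, a finite average of $\Gamma$-translates of $1_U$ equals this constant. Hence $\nu_\bz$ is the only $\Gamma$-invariant probability measure on $Y_\bz$.

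Two minimal sets are equal or disjoint, so Lemma~\ref{lem:orders} shows that different schedules give disjoint infinite sets $Y_\bz$. Thus $X_\bz$ is a disjoint union of six minimal uniquely ergodic $\Gamma$-sets, permuted transitively by $\Sym(S)$. All assertions now follow from Lemma~\ref{lem:extend}.
\end{proof}

\section{Growth of almost every group}\label{sec:growth}

Call an index $k$ \emph{good} for $(\bz,\bp)$ if
\[
 \{z_k,z_{k+1},z_{k+2}\}=S
 \qquad\text{and}\qquad
 p_j=z_j\quad(j=k,k+1,k+2).
\]
We show that infinitely many good indices force subexponential growth.

\subsection{Words without cancellation}

Two letters \emph{alternate} in a word if deleting the third letter leaves a reduced word.

\begin{lem}\label{lem:alternate}
Consider one step with $p=z$. Suppose that a word $w$ and its three sections are reduced.
\begin{enumerate}[(1)]
\item The active letters alternate in $w$, so that
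\[
 w=z^{\epsilon_0}t_1z^{\epsilon_1}t_2\cdots t_qz^{\epsilon_q},\qquad \epsilon_i\in\{0,1\},
\]
with $t_i$ active and $t_{i+1}\ne t_i$.
\item For $i\le q-3$, the section containing $t_i$ continues as $t_iz^{\epsilon_{i+1}}t_{i+3}$. No section contains two of $t_i,t_{i+1},t_{i+2}$. In particular, the active letters alternate in each section.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, then $w$ contains $xzx$ with $x$ active. The token recording the first $x$ stays at $x$, misses $z$, and records the second $x$. Its section is not reduced.

For (2), let $t_i=x$ and let $y$ be the other active letter. The token recording $t_i$ stands at $x$. It is moved to $z$ by $t_{i+1}=y$ and records $z^{\epsilon_{i+1}}$ there. It is then moved to $y$ by $t_{i+2}=x$ and records $t_{i+3}=y$. It records nothing else on the way.
\end{proof}

Suppose that $0$ is a good index. Call a word \emph{rigid} if it and all its sections of levels $1,2,3$ are reduced.

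\begin{lem}[Rigid words are rare]\label{lem:rigid}
There is an absolute constant $C\ge1$ such that at most $C(r+1)^3$ words of length $r$ are rigid.
\end{lem}

\begin{proof}
By symmetry assume $(z_0,z_1,z_2)=(c,a,b)$. Let $w$ be rigid and let $w'$ be one of its level-one sections. Apply Lemma~\ref{lem:alternate} at the three steps. It shows that $a,b$ alternate in $w'$, that $b,c$ alternate in $w'$, and that $a,c$ alternate in every section of $w'$. Write
\[
 w'=a^{\epsilon_0}t_1a^{\epsilon_1}\cdots t_qa^{\epsilon_q},\qquad t_i\in\{b,c\}.
\]
Since $a,b$ alternate,
\begin{equation}\label{eq:first}
 \epsilon_i+\epsilon_{i+1}=1\qquad\text{if }t_i=b\text{ and }i\le q-2.
\end{equation}
For $i\le q-6$, some section of $w'$ contains the subword $t_ia^{\epsilon_{i+1}}t_{i+3}a^{\epsilon_{i+4}}t_{i+6}$. Since $a,c$ alternate there,
\begin{equation}\label{eq:second}
 \epsilon_{i+1}+\epsilon_{i+4}=1\qquad\text{if }t_i=c\text{ and }i\le q-6.
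\end{equation}
In~\eqref{eq:second} we have $t_{i+3}=b$, so~\eqref{eq:first} gives $\epsilon_{i+1}=\epsilon_{i+3}$. Hence, after deleting boundedly many letters at its ends, $w'$ is a subword of a power of $abc$ or of $acb$. There are boundedly many such $w'$ of each length, and so $O((r+1)^3)$ possible triples of sections of $w$.

This triple determines the number of active letters in $w$. Once the first active letter is chosen, the motion of the tokens is known. Lemma~\ref{lem:alternate}(2) then recovers from the sections all the exponents of $c$ in $w$, except at most four at the ends. So each triple comes from boundedly many rigid words.
\end{proof}

\subsection{Contraction}

\begin{prop}\label{prop:subexp}
If $(\bz,\bp)$ has infinitely many good indices, then $W/N_{\bz,\bp}$ has growth rate $1$.
\end{prop}

\begin{proof}
Let $G_k$ be the quotient of $W$ defined by the sequences shifted $k$ times, and let $\omega_k\in[1,2]$ be its growth rate with respect to $S$. An element of $G_k$ is determined by its permutation of level $j$ and its $3^j$ sections in $G_{k+j}$. For fixed $k$ and $j$, the number of such data in which the section lengths sum to at most $r$ is at most
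\begin{equation}\label{eq:count}
 \omega_{k+j}^{\,r}\,e^{o(r)}.
\end{equation}
With~\eqref{eq:sections} this gives $\omega_k\le\omega_{k+1}$. Put $\omega=\lim_k\omega_k$ and suppose that $\omega>1$. Choose an integer $L\ge2$ and $0<\eta<1$ with
\[
 2C(L+1)^3\le\omega^{L/4},\qquad 3^{\eta}\le\omega^{1/4}.
\]

Fix a good index $k$, and define rigidity using the steps $k,k+1,k+2$. Represent each element of length $r=mL$ in $G_k$ by a shortest word, and cut this reduced word into $m$ blocks of length $L$. By Lemma~\ref{lem:rigid}, the number of words with at most $\eta m$ non-rigid blocks is at most
\[
 2^m\bigl(C(L+1)^3\bigr)^m3^{L\eta m}\le\omega^{r/2}.
\]
For a non-rigid block, the lengths in $W$ of the level-three sections sum to at most $L-2$. The sections of the whole word are products of sections of blocks, each used exactly once. Thus a word with more than $\eta m$ non-rigid blocks has level-three sections of total length at most $r-2\eta m$ in $W$. By~\eqref{eq:count}, such words represent at most $\omega^{(1-2\eta/L)r}e^{o(r)}$ elements. Letting $m\to\infty$ gives
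\[
 \omega_k\le\max\{\omega^{1/2},\ \omega^{1-2\eta/L}\}.
\]
The right side is smaller than $\omega$ and does not depend on $k$. Since there are infinitely many good indices, this contradicts $\omega_k\to\omega$. Hence $\omega=1$, and $\omega_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:growth}]
There are continuum many schedules, so Proposition~\ref{prop:UE} gives continuum many disjoint sets $X_\bz$. By that proposition and Lemma~\ref{lem:minimal}, they are Cantor sets satisfying~(a), and they contain no group of polynomial growth. Here ergodicity follows from uniqueness of the invariant measure. Each group $F_2/N_{\bz,\bp}$ acts faithfully on a locally finite rooted tree and is therefore residually finite. This proves~(b).

A schedule contains infinitely many disjoint triples of consecutive distinct letters. For uniformly random $\bp$, these give good indices independently, each with probability $1/27$. So almost every $\bp$ satisfies the hypothesis of Proposition~\ref{prop:subexp}. Since $F_2/N_{\bz,\bp}$ has index two in $W/N_{\bz,\bp}$, its growth rate is almost surely $1$. Applying this to the six schedules $\tau\bz$ and using~(b) proves~(c).
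\end{proof}

\section{Central extensions of relatively free groups}\label{sec:central}

\begin{conv}[Solvable setup]\label{conv:solvable}
From now on $F=F(x_1,\dots,x_n)$ with $n\ge2$, and $\kk=\Z/2\Z$. Put $A=F/F'=\Z^n$ and $\Lambda=\GL(A)$. For an integer $s\ge2$ put
\[
 r=(n-1)s,\qquad V=\gamma_r(F'),\qquad R=F/V,\qquad C_V=V/[V,F]V^2,
\]
where $\gamma_r$ is the $r$th term of the lower central series. Let $\Omega_V=\Hom(C_V,\kk)$, a compact abelian group. For $\chi\in\Omega_V$, let $N_\chi\lhd F$ be the kernel of the composite $V\to C_V\to\kk$.
\end{conv}

The subgroup $V\le F''$ is invariant under all endomorphisms of $F$. The group $R$ is free polynilpotent, hence residually finite by Gruenberg~\cite{Gru57}. Being finitely generated, it is Hopfian. Each $F/N_\chi$ is nilpotent-by-abelian, since $\gamma_{r+1}(F')\le N_\chi$.

\subsection{The isomorphism relation}

Every $\alpha\in\Aut(R)$ lifts to an endomorphism of $F$. Two lifts differ by central elements in $F/[V,F]$, so they agree on its commutator subgroup. Hence $\Aut(R)$ acts on $C_V$; write $\alpha_*$ for this action. It acts on $\Omega_V$ by $\chi\mapsto\chi\alpha_*$.

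\begin{prop}\label{prop:saturated}
The map $\chi\mapsto N_\chi$ is a homeomorphism from $\Omega_V$ onto a saturated subset of $\G_n$. It is $\Aut(F)$-equivariant, and it takes $\Aut(R)$-orbits onto isomorphism classes.
\end{prop}

\begin{proof}
For each $g\in F$ the condition $g\in N_\chi$ is clopen, and a homomorphism to $\kk$ is determined by its kernel. So the map is an embedding.

Let $N\in\G_n$ be isomorphic to $N_\chi$. Then $N$ is the kernel of an epimorphism $F\to F/N_\chi$, which lifts to an endomorphism $\phi$ of $F$. The induced endomorphism $\alpha$ of $R$ is surjective, hence an automorphism. Therefore $\phi^{-1}(V)=V$ and
\begin{equation}\label{eq:remark}
 N=\phi^{-1}(N_\chi)=N_{\chi\alpha_*}.
\end{equation}

Conversely, let $\phi$ lift some $\alpha\in\Aut(R)$, and let $H$ be the image of $\phi(F)$ in $G=F/N_\chi$. Then $G=H\cdot(V/N_\chi)$. As $V/N_\chi$ is central, $H'=G'\supseteq V/N_\chi$, so $H=G$. Thus $N_{\chi\alpha_*}=\phi^{-1}(N_\chi)$ is isomorphic to $N_\chi$. Equivariance is the case $\phi\in\Aut(F)$ of~\eqref{eq:remark}.
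\end{proof}

\subsection{An equivariant determinant}

Let $B=\kk[A]=\kk[t_1^{\pm1},\dots,t_n^{\pm1}]$, with monomials $t^a$ for $a\in A$, and let $I$ be its augmentation ideal. Conjugation makes $M=(F'/F'')\otimes\kk$ a $B$-module. The relation module sequence~\cite[Section~II.5]{Bro82} consists of free abelian groups, so it remains exact modulo $2$:
\begin{equation}\label{eq:fox}
 0\longrightarrow M\longrightarrow B^n\overset{\partial}{\longrightarrow}I\longrightarrow0,
 \qquad \partial w=\sum_i w_i(t_i-1).
\end{equation}
The first map is given by Fox derivatives, and the sequence is natural under endomorphisms of $F$. In particular $M$ has rank $n-1$.

For $v_1,\dots,v_{n-1}\in M$, the linear form $w\mapsto\det(v_1,\dots,v_{n-1},w)$ vanishes on $M$. Hence
\[
 \det(v_1,\dots,v_{n-1},w)=\delta(v_1,\dots,v_{n-1})\,\partial w
\]
for a unique scalar $\delta(v_1,\dots,v_{n-1})$ in the fraction field of $B$. This scalar lies in $B$, because $t_1-1$ and $t_2-1$ are coprime in this unique factorization domain. The map $\delta$ is $B$-multilinear and alternating, and it is nonzero on independent tuples.

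By the Magnus--Witt theorem~\cite[Chapter~5]{MKS66}, $V/\gamma_{r+1}(F')$ is the degree-$r$ part of the free Lie ring on $F'/F''$. Expanding brackets and reducing modulo $2$ gives a natural homomorphism $V\to M^{\otimes r}$, with tensor products over $\kk$. Divide the $r$ factors into $s$ consecutive \emph{blocks} of size $n-1$, and apply $\delta$ to each block. Let $E=A^s/A$ be the quotient by the diagonal subgroup. We obtain
\[
 \theta:V\longrightarrow M^{\otimes r}\longrightarrow B^{\otimes s}=\kk[A^s]\longrightarrow\kk[E].
\]

The next lemma rests on the fact that the Jacobian of an automorphism of $F/F''$ has monomial determinant; compare Bachmuth~\cite{Bac65}.

\begin{lem}\label{lem:theta}
The map $\theta$ factors through $C_V$. If $\alpha\in\Aut(R)$ induces $\lambda\in\Lambda$, then $\theta\alpha_*=\lambda\theta$.
\end{lem}

\begin{proof}
Let $\phi$ lift $\alpha$. It induces a $\lambda$-semilinear map $J$ of $B^n$ compatible with~\eqref{eq:fox}. Since $\phi$ induces an automorphism of $F/F''$, it acts bijectively on $M$ and on $I$. So $J$ is bijective, and the determinant of its matrix is a unit of $B$, that is, a monomial $t^a$. From $\partial J=\lambda\partial$ we get
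\[
 \delta(Jv_1,\dots,Jv_{n-1})=t^a\lambda\bigl(\delta(v_1,\dots,v_{n-1})\bigr).
\]
The same factor $t^a$ occurs in all $s$ blocks and disappears in $E$. Hence $\theta\phi=\lambda\theta$ on $V$. Inner automorphisms have $\lambda=1$, so $\theta$ kills $[V,F]$. It also kills $V^2$.
\end{proof}

\subsection{Derived length three}

For $V=F''$ and $R=F/F''$, define $C_V$, $\Omega_V$ and $N_\chi$ as in Convention~\ref{conv:solvable}. Proposition~\ref{prop:saturated} holds in this case too. Its proof uses only that $V\le F'$ is invariant under all endomorphisms and that $R$ is Hopfian.

\begin{proof}[Proof of Theorem~\ref{main:three}]
Take $V=F''$, so that all groups $F/N_\chi$ are center-by-metabelian. Let $\phi\in\Aut(F)$ send $x_1$ to $x_1x_2$ and fix the other generators. Put
\[
 u=x_1x_2x_1^{-1}x_2^{-1},\qquad g=[u,x_1ux_1^{-1}].
\]
We claim that the classes of $\phi^i(g)$ in $C_V$, for $i\in\Z$, are distinct. The retraction onto $F(x_1,x_2)$ commutes with $\phi$, so it suffices to check this for $n=2$. In that rank we may use $\theta$ with $s=2$, and identify $E$ with $A$ by subtracting coordinates. The element $u$ maps to $(1-t_2,t_1-1)\in B^2$, so $\delta(u)=1$ and $\theta(g)=t_1+t_1^{-1}$. Lemma~\ref{lem:theta} gives
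\[
 \theta(\phi^i(g))=t_1t_2^{\,i}+t_1^{-1}t_2^{-i},
\]
which proves the claim.

For $j\ge1$, the subgroup $(\phi_*^j-1)C_V$ contains the classes $\phi_*^{ij}g-g$ for all $i\ge1$, so it is infinite. Its annihilator in $\Omega_V$ is the fixed set of $\phi^j$. This closed subgroup thus has infinite index and Haar measure zero. Hence Haar-almost every $\chi$ has an infinite $\Aut(F)$-orbit.

Haar measure is $\Aut(F)$-invariant. Almost every one of its ergodic components is concentrated on infinite orbits, and so has no atoms. The image in $\G_n$ of such a component is the required measure.
\end{proof}

\section{Coding the full shift and Choquet universality}\label{sec:shift}

We return to Convention~\ref{conv:solvable} with $s=n+2$, and index the blocks by $0,\dots,n+1$. A permutation $\tau$ of these indices acts on $A^s$ by $(\tau q)_i=q_{\tau(i)}$.

\subsection{The coding}

Let $e_1,\dots,e_n$ be the standard basis of $A$, and put
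\[
 \beta=\Bigl(0,e_1,\dots,e_n,\sum_{i=1}^n2^ie_i\Bigr)\in A^s,\qquad
 \kappa=(2^{n+1}-3,-2,-4,\dots,-2^n,1)\in\Z^s.
\]
The entries of $\kappa$ are distinct and nonzero, and their sum is zero. Define
\[
 \rho:A^s\to A,\qquad \rho(q)=\sum_i\kappa_iq_i .
\]
This map factors through $E$ and commutes with $\Lambda$. The vector $\kappa$ spans the affine relations among the entries of $\beta$. A nontrivial permutation takes $\kappa$ neither to $\kappa$ nor to $-\kappa$, the latter because $-1$ is not an entry. Hence
\begin{equation}\label{eq:beta}
 \rho(\beta)=0,\qquad \rho(\tau\beta)\ne0\quad\text{for }\tau\ne1.
\end{equation}

Fix $B$-independent $v_1,\dots,v_{n-1}\in M$, and put
\[
 f=\delta(v_1,\dots,v_{n-1})\ne0,\qquad P=(\supp f)^s\subseteq A^s,\qquad D=\rho(P).
\]
The finite set $P$ is invariant under permutations. Choose an integer $T\ge1$ with
\begin{equation}\label{eq:T}
 TA\cap(D-D)=\{0\}.
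\end{equation}
The points $T\lambda\beta$, for $\lambda\in\Lambda$, are distinct in $E$. For $y\in\kk^\Lambda$ define $\widehat y:E\to\kk$ by $\widehat y(T\lambda\beta)=y(\lambda)$ and by zero elsewhere. Extend it linearly to $\kk[E]$, and set
\[
 \chi_y=\widehat y\circ\theta\in\Omega_V.
\]
The map $y\mapsto\chi_y$ is linear and continuous. Let $\Lambda$ act on $\kk^\Lambda$ by $(y\cdot\lambda)(\lambda')=y(\lambda\lambda')$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:equivariant}
 \chi_y\alpha_*=\chi_{y\cdot\lambda}\qquad\text{whenever $\alpha\in\Aut(R)$ induces $\lambda$.}
\end{equation}

\begin{lem}[Recoverability]\label{lem:injective}
If $y\ne0$, then $\chi_y\ne0$.
\end{lem}

\begin{proof}
Choose $\lambda$ with $y(\lambda)=1$. For $q\in A^s$ put
\[
 h(q)=\sum_{d\in P}\widehat y(q+d).
\]
Since $\widehat y$ is supported in $\ker\rho$, we have $h(q)=0$ unless $\rho(q)\in-D$.

Choose an injective homomorphism $\xi:A\to\R$. As all $\kappa_i$ are nonzero, $\xi\rho$ attains its maximum on $P$ at a unique point $d^0$. Put $q=T\lambda\beta-d^0$. Only $d=d^0$ contributes to $h(q)$, so $h(q)=1$. For $\tau\ne1$,
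\[
 \rho(\tau q)=T\lambda\rho(\tau\beta)-\rho(\tau d^0).
\]
By~\eqref{eq:beta} and~\eqref{eq:T} this is not in $-D$, so $h(\tau q)=0$.

Next write $q=q^1+\dots+q^{n-1}$, regarding $q^2,\dots,q^{n-1}\in A^s$ as free variables. For permutations $\tau_1,\dots,\tau_{n-1}$,
\[
 \rho\Bigl(\sum_j\tau_jq^j\Bigr)=\rho(\tau_1q)+\sum_{j\ge2}(\rho\tau_j-\rho\tau_1)(q^j).
\]
If the $\tau_j$ are not all equal, the linear part is nonzero, because the $\kappa_i$ are distinct. Choose the variables outside the finitely many kernels of these linear parts, and multiply them by a large integer. Then all these values lie outside $-D$. For $n=2$ no choice is needed. We have arranged that
\begin{equation}\label{eq:isolate}
 h\Bigl(\sum_j\tau_jq^j\Bigr)=1\quad\Longleftrightarrow\quad\tau_1=\dots=\tau_{n-1}=1.
\end{equation}

For $0\le i\le n+1$ and $1\le j\le n-1$, choose $u_{ij}\in F'$ representing $t^{q^j_i}v_j\in M$. Call $i$ the row and $j$ the column. Let $g\in V$ be the left-normed commutator of these $r$ elements, taken in the following order: first $u_{11}$, then row $0$, then the rest of row $1$, then rows $2,\dots,n+1$.

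The image of $g$ in $M^{\otimes r}$ is a sum of $2^{r-1}$ tensors. Each is obtained by starting with $u_{11}$ and attaching every later entry at the left or the right end. A tensor is killed by $\theta$ if some block contains two entries of the same column, since these are $B$-proportional. Otherwise there are permutations $\tau_j$ such that block $i$ consists of the entries $u_{\tau_j(i),j}$. The tensor then contributes $h(\sum_j\tau_jq^j)$ to $\chi_y(g)$.

By~\eqref{eq:isolate}, the contribution is $1$ exactly when block $i$ consists of row $i$ for every $i$. This happens for exactly one sequence of choices: row $0$ must be attached on the left, and every later entry on the right. Hence $\chi_y(g)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:shift}]
Put $\Phi(y)=N_{\chi_y}$. By Lemma~\ref{lem:injective}, Proposition~\ref{prop:saturated} and~\eqref{eq:equivariant}, this is an equivariant embedding, and the set of all $\chi_y$ is $\Aut(R)$-invariant. Since $\Aut(R)\to\Lambda$ is surjective, the same statements give~(a) and~(b).

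The Bernoulli measures on $\{0,1\}^\Lambda$ with parameter in $(0,1)$ are distinct, non-atomic and ergodic. Their images are $\Out(F_n)$-ergodic, and they are isomorphism-invariant by Lemma~\ref{lem:orbit}.
\end{proof}

\subsection{Prescribing the simplex}

Downarowicz~\cite{Dow91} proved that each nonempty metrizable Choquet simplex is affinely homeomorphic to the set of invariant probability measures of a minimal subshift $Y\subseteq\{0,1\}^{\Z}$. We may take $Y$ infinite, using a Sturmian subshift if the simplex is a point. We transfer $Y$ to $\GL_2(\Z)$ by pulling it back along an epimorphism to $\Z$ and then inducing, as Kapovich does for subset currents~\cite[Sections~4--6]{Kap26}.

\begin{proof}[Proof of Corollary~\ref{main:choquet}]
Take $Y$ as above for $\mathcal K$. The group $\Lambda=\GL_2(\Z)$ has a nonabelian free subgroup $H$ of finite index. Choose an epimorphism $\pi:H\to\Z$. For $\zeta\in Y$, let $y_\zeta$ equal $\zeta\circ\pi$ on $H$ and zero elsewhere. These configurations form a copy $Y_0$ of $Y$ on which $H$ acts through $\pi$.

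Every configuration in $Y_0\cdot\lambda$ is nonzero and supported in $\lambda^{-1}H$. So the translates corresponding to different cosets $H\lambda$ are disjoint. Their finite union $\widehat Y$ is a Cantor set on which $\Lambda$ acts minimally. Normalized restriction to $Y_0$ is an affine homeomorphism between the invariant probability measures of $\widehat Y$ and those of $Y$; its inverse averages over the cosets. By Theorem~\ref{main:shift} and Lemma~\ref{lem:orbit}, $Z=\Phi(\widehat Y)$ has the required properties.
\end{proof}

\begin{rem}[The rank must be fixed]
Embed $\G_n$ in $\G_{n+1}$ by appending a trivial generator. A measure on $\bigcup_n\G_n$ that is isomorphism-invariant and finite on every $\G_n$ must be concentrated on finite groups. Indeed, list the elements of each infinite group in $\G_n$ as $g_1,g_2,\dots$, in the order of their shortlex least representatives. Appending $g_j$ to the marking is a Borel injection into $\G_{n+1}$. These injections have disjoint images of equal measure, so their common domain is null.
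\end{rem}

\section{Disclosure of AI use}

This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
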